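# A short proof of the continuum limit from Calogero–Moser spins to half-wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenzmann and Sok proved that classical spin chains with inverse-square interaction on the circle converge to weak solutions of the half-wave maps equation. We give a short, self-contained proof with slightly stronger conclusions. The lattice equation is a conservation law whose current, a function of two points, is bounded in $L^2$ by the energy. The limit can therefore be taken under the integral sign, with no aliasing or commutator estimates. In a separate section we also reprove their $O(1/N)$ error bound for $H^{5/2}$ data and extend it to the whole lifespan of the strong solution.

## 1. Introduction

### Setting

Let $\mathbb S\subset\mathbb C$ be the unit circle with its uniform probability measure $\sigma$. For odd $N\ge3$, let $\mathbb S_N$ be the set of $N$-th roots of unity with its uniform probability measure $\sigma_N$. We write $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ for the inner product and norm of $L^2(\sigma_N)$. The value $N=\infty$ refers to $(\mathbb S,\sigma)$, and we then omit the index. We use the norms
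$$\|f\|_{H^s}^2=\sum_k(1+|k|)^{2s}|\hat f(k)|^2,$$
and $D=|\nabla|$ is the Fourier multiplier $|k|$.

Let $\mathcal P_N$ be the space of trigonometric polynomials with frequencies $|k|<N/2$, and let $P_N$ be the orthogonal projection onto it. The monomials $z^k$, $|k|<N/2$, form an orthonormal basis of $L^2(\sigma_N)$. Hence each function $f$ on $\mathbb S_N$ has a unique interpolant $\tilde f=I_Nf\in\mathcal P_N$, and $\langle f,g\rangle_N=\langle\tilde f,\tilde g\rangle$.

The spin chain is the system
$$
\partial_tu_N=u_N\times D_Nu_N,\qquad D_Nf(z)=\frac2N\sum_{w\in\mathbb S_N\setminus\{z\}}\frac{f(z)-f(w)}{|z-w|^2},\tag{1}
$$
for $u_N(t):\mathbb S_N\to\mathbb S^2\subset\mathbb R^3$. Its right side is a smooth vector field tangent to the compact manifold $(\mathbb S^2)^N$, so solutions exist for all $t\in\mathbb R$.

The half-wave maps equation is $\partial_tS=S\times DS$. Following [LS], a *weak solution* on $[0,T]$ with datum $S_0$ is an $\mathbb S^2$-valued map
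$$S\in L^\infty([0,T];H^{1/2})\cap W^{1,\infty}([0,T];H^{-1/2})$$
such that $S(0)=S_0$ and, for every $\phi\in H^{1/2}(\mathbb S;\mathbb R^3)$,
$$
\langle\phi,\partial_tS\rangle=\langle D^{1/2}S,D^{1/2}(\phi\times S)\rangle\quad\text{for a.e. }t.\tag{2}
$$
Since $H^{1/2}$ is not an algebra, the right side needs an interpretation when $\phi$ is unbounded. As in [LS, §3.2, Step 2], it is the continuous extension from smooth $\phi$. Our proof expresses this extension as an absolutely convergent integral, which equals the literal pairing whenever $\phi\times S\in H^{1/2}$.

### The main theorem

**Theorem 1.** *Let $u_N$ solve (1), and assume that $M:=\sup_N\|\tilde u_N(0)\|_{H^{1/2}}<\infty$. There are a subsequence and a map $S:[0,\infty)\times\mathbb S\to\mathbb S^2$ such that, for all $T>0$ and $\varepsilon>0$:*

- *(a) $\tilde u_N\rightharpoonup S$ weakly-$*$ in $L^\infty([0,T];H^{1/2})\cap W^{1,\infty}([0,T];H^{-1/2})$;*
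- *(b) $\tilde u_N\to S$ in $C([0,T];H^{1/2-\varepsilon})$;*
- *(c) $S$ is a weak solution on $[0,T]$ with datum $S_0=\lim\tilde u_N(0)$.*

This contains the main theorem of Lenzmann and Sok [LS, Theorem 1]. Their statement has $H^{-1/2-\varepsilon}$ in place of $H^{-1/2}$ in (a), and $L^2$ convergence in time in place of uniform convergence in (b).

### Previous work

The proof in [LS] is the only earlier proof of this continuum limit that I know. It transfers (1) to $\mathcal P_N$ and works in Fourier space. It needs:

- an estimate of the aliasing error in the nonlinearity (Lemma 3.1 there);
- commutator estimates for $D_N^{1/2}$, uniform in $N$ (Lemma 3.2);
- frequency splittings to pass to the limit in the resulting terms;
- the Kato–Ponce inequality, to reach all test functions in $H^{1/2}$.

Solutions of the limit equation have also been constructed by other approximations; see [PG] for the periodic case and [L] for the line. Gérard and Lenzmann [GL] recently constructed a continuous global flow on $H^{1/2}(\mathbb S;\mathbb S^2)$ by approximation with rational data. Antil, Bartels and Schikorra [ABS] proved weak continuity of the continuum nonlinearity and applied it to numerical schemes. These results do not give Theorem 1, and our proof does not use them.

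### What is new

For nearest-neighbour chains, Sulem, Sulem and Bardos [SSB] pass to the limit in a divergence form of the equation. Lenzmann and Sok remark that no such elementary manipulation seemed to be known for (1) [LS, §1.4]. We observe that (1) does have an exact divergence form, namely (9) below, with current
$$\frac{u(w)\times u(z)}{|z-w|}.$$
In the continuum, this current is due to Mazowiecka and Schikorra [MS, Lemma 3.1]. They used it to extend Shatah's conservation law [Sh] to half-harmonic maps.

Using this current on the lattice, before interpolating, removes all four items in the list above. The proof of Theorem 1 is complete in Sections 2 and 3. Besides Parseval's identity and elementary inequalities, it uses only the theorems of Arzelà–Ascoli, Banach–Alaoglu and Vitali.

Section 4 treats the second theorem of [LS]. It is not needed for Theorem 1.

## 2. Two identities

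Define
$$\delta f(z,w)=\frac{f(z)-f(w)}{|z-w|}\quad(z\ne w),\qquad \delta f(z,z)=0.$$
For $N\le\infty$ put
$$
\mathcal E_N(f,g)=\iint\delta f\cdot\delta g\;d\sigma_N\,d\sigma_N,\qquad [f]_N^2=\iint|\delta f|^2\,d\sigma_N\,d\sigma_N .
$$
For finite $N$, symmetrizing in $z$ and $w$ gives
$$
\langle D_Nf,g\rangle_N=\mathcal E_N(f,g).\tag{3}
$$

The first identity is classical. It is Douglas's formula for $N=\infty$, and for finite $N$ it is equivalent to a sum in [H]. One computation gives both cases.

**Lemma 1.** *We have*
$$
[f]_N^2=\sum_{k}\Big(|k|-\frac{k^2}N\Big)|\hat f(k)|^2\quad(f\in\mathcal P_N),\qquad [f]^2=\sum_k|k|\,|\hat f(k)|^2\quad(f\in L^2).
$$

*Proof.* Let $N\le\infty$. Substitute $z=\zeta w$ and apply Parseval's identity in $w$. The coefficient of $|\hat f(k)|^2$, for $|k|<N/2$, is
$$
\int_{\zeta\ne1}\frac{|\zeta^k-1|^2}{|\zeta-1|^2}\,d\sigma_N=\int_{\zeta\ne1}\big|1+\zeta+\dots+\zeta^{|k|-1}\big|^2\,d\sigma_N=|k|-\frac{k^2}N.\tag{4}
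$$
Indeed, the integral over all $\zeta$ equals $|k|$ by orthonormality, and the omitted point $\zeta=1$ contributes $k^2/N$. ∎

In particular, $\|f\|_{H^{1/2}}^2=\|f\|^2+[f]^2$, and polarization gives
$$
\mathcal E(f,g)=\langle D^{1/2}f,D^{1/2}g\rangle\qquad(f,g\in H^{1/2}).\tag{5}
$$
Since $|k|/2\le|k|-k^2/N\le|k|$ for $|k|<N/2$, every function $f$ on $\mathbb S_N$ satisfies
$$
[f]_N^2\le[\tilde f]^2\le2[f]_N^2.\tag{6}
$$

The second identity is pointwise. For an $\mathbb S^2$-valued map $u$, define its current by
$$
J_u(z,w)=u(w)\times\delta u(z,w)=\frac{u(w)\times u(z)}{|z-w|},\qquad\text{so that}\quad|J_u|\le|\delta u|.\tag{7}
$$
On the diagonal, $J_u=0$.

**Lemma 2.** *For every $\mathbb R^3$-valued function $\phi$,*
$$
\delta u\cdot\delta(\phi\times u)=\delta\phi\cdot J_u.\tag{8}
$$

*Proof.* We have $\delta(\phi\times u)=\phi(z)\times\delta u+\delta\phi\times u(w)$. The first term is orthogonal to $\delta u$. The second contributes $\delta u\cdot(\delta\phi\times u(w))=\delta\phi\cdot(u(w)\times\delta u)$. ∎

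A solution of (1) satisfies $\langle\phi,\partial_tu_N\rangle_N=\langle D_Nu_N,\phi\times u_N\rangle_N$. By (3) and (8), this is the **divergence form**
$$
\langle\phi,\partial_t\tilde u_N\rangle=\iint\delta\phi\cdot J_{u_N}\,d\sigma_N\,d\sigma_N\qquad\text{for all $\mathbb R^3$-valued }\phi\in\mathcal P_N.\tag{9}
$$

## 3. Proof of Theorem 1

**Step 1: bounds.** By (3),
$$\frac d{dt}[u_N]_N^2=2\langle D_Nu_N,u_N\times D_Nu_N\rangle_N=0.$$
Thus $[u_N(t)]_N\le M$ by (6). Also $\|\tilde u_N(t)\|=\|u_N(t)\|_N=1\le M$.

Let $\phi\in H^{1/2}$. By (9), (7), Cauchy–Schwarz and Lemma 1,
$$
|\langle\phi,\partial_t\tilde u_N\rangle|=|\langle P_N\phi,\partial_t\tilde u_N\rangle|\le[P_N\phi]_N\,[u_N]_N\le M[\phi].
$$
Together with (6), this gives
$$
\|\tilde u_N(t)\|_{H^{1/2}}\le2M,\qquad\|\partial_t\tilde u_N(t)\|_{H^{-1/2}}\le M\qquad\text{for all }t\text{ and }N.\tag{10}
$$

**Step 2: compactness.** By (10), the maps $t\mapsto\tilde u_N(t)\in H^{-1/2}$ are uniformly Lipschitz and take values in a fixed compact set. By Arzelà–Ascoli, a subsequence converges in $H^{-1/2}$, locally uniformly in $t$, to a map $S$. It satisfies $\|S(t)\|_{H^{1/2}}\le2M$ for all $t$. Interpolation with the $H^{1/2}$ bound gives (b). The bounds (10) and Banach–Alaoglu give (a), since $S$ is the only possible limit.

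To see that $S$ is sphere-valued, let $\rho_N:\mathbb S\to\mathbb S_N$ round the angle $\theta$ down to a multiple of $2\pi/N$. This map sends $\sigma$ to $\sigma_N$. On each arc where $\rho_N$ is constant, $\tilde u_N-u_N\circ\rho_N$ vanishes at an endpoint. The fundamental theorem of calculus and Cauchy–Schwarz on each arc give
$$
\|\tilde u_N-u_N\circ\rho_N\|\le\frac{2\pi}N\|\partial_\theta\tilde u_N\|\le\frac{2\pi}{\sqrt N}[\tilde u_N]\le\frac{4\pi M}{\sqrt N},
$$
where the middle inequality uses $k^2\le N|k|$. Hence $u_N(t)\circ\rho_N\to S(t)$ in $L^2$, locally uniformly in $t$. Since $|u_N\circ\rho_N|=1$, we get $|S(t)|=1$ a.e., for every $t$.

**Step 3: the limit equation.** Fix $T$. Along a further subsequence, $u_N\circ\rho_N\to S$ a.e. on $[0,T]\times\mathbb S$. Let $\phi$ be an $\mathbb R^3$-valued trigonometric polynomial, and set
$$G_N(s,z,w)=\big(\delta\phi\cdot J_{u_N(s)}\big)(\rho_Nz,\rho_Nw).$$
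For large $N$ we have $\phi\in\mathcal P_N$, and integrating (9) in time gives
$$
\langle\phi,\tilde u_N(t)-\tilde u_N(0)\rangle=\int_0^t\!\!\iint G_N\,d\sigma\,d\sigma\,ds .
$$

The functions $\delta\phi$ and $|z-w|^{-1}$ are continuous off the diagonal. So (7) shows that $G_N\to\delta\phi\cdot J_S$ a.e. on $[0,T]\times\mathbb S\times\mathbb S$. Moreover, $\delta\phi$ is bounded, and
$$\iint|G_N|^2\,d\sigma\,d\sigma\le\|\delta\phi\|_{L^\infty}^2[u_N]_N^2\le\|\delta\phi\|_{L^\infty}^2M^2 .$$
On a finite measure space, a sequence that is bounded in $L^2$ and converges a.e. also converges in $L^1$ (Vitali's theorem). Therefore
$$
\langle\phi,S(t)-S(0)\rangle=\int_0^t\!\!\iint\delta\phi\cdot J_{S(s)}\,d\sigma\,d\sigma\,ds .
$$

Differentiate this identity for $\phi$ in a countable basis of the trigonometric polynomials. For a.e. $t$ we obtain
$$
\langle\phi,\partial_tS(t)\rangle=\iint\delta\phi\cdot J_{S(t)}\,d\sigma\,d\sigma\tag{11}
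$$
for all trigonometric polynomials $\phi$. Both sides are continuous in $\phi\in H^{1/2}$, because $\partial_tS(t)\in H^{-1/2}$ and $\iint|\delta\phi|\,|J_S|\le[\phi][S]$. So (11) holds for all $\phi\in H^{1/2}$.

By (8), the right side of (11) is the absolutely convergent integral $\mathcal E(S,\phi\times S)$. By (5), this is the right side of (2). The initial condition follows from (b). This proves (c). ∎

## 4. Strong solutions and the rate of convergence

In this section, $C$ and $c$ denote positive absolute constants.

**Theorem 2.**

*(a) Let $S$ be a weak solution on $[0,T]$ with $\sup_t\|S(t)\|_{H^{5/2}}\le R$, and let $u_N$ be any solution of (1). Then, for all $t,t_0\in[0,T]$,*
$$
\|\tilde u_N(t)-S(t)\|_{H^{1/2}}\le Ce^{CR|t-t_0|}\Big(\|\tilde u_N(t_0)-I_NS(t_0)\|_{H^{1/2}}+\frac RN\Big).
$$

*(b) Let $S_0\in H^{5/2}(\mathbb S;\mathbb S^2)$ and $T_*=c/\|S_0\|_{H^{5/2}}$. There is a unique solution $S\in C([0,T_*];H^{5/2})$ with datum $S_0$. If $u_N(0)=S_0|_{\mathbb S_N}$, then*
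$$
\sup_{0\le t\le T_*}\|\tilde u_N(t)-S(t)\|_{H^{1/2}}\le\frac CN\|S_0\|_{H^{5/2}}.
$$

Part (b) is [LS, Theorem 2]. Part (a) extends the rate to the whole lifespan of the strong solution, and it assumes no regularity of $u_N$.

The energy estimates are modelled on those of [LS, §4], which in turn follow [PG]. We compare $u_N$ with $S$ on the lattice rather than on the circle. We need no viscosity, no Kato–Ponce inequality and no prior local well-posedness theory.

### Preliminaries

For a function $f$ on $\mathbb S_N$, write $|f|_s=\|\tilde f\|_{H^s}$. By (3) and the polarized form of Lemma 1,
$$I_ND_Nf=(D-D^2/N)\tilde f.$$
It follows that $|D_Nf|_s\le|f|_{s+1}$ and that $\langle(1+D_N)f,f\rangle_N$ is comparable to $|f|_{1/2}^2$. Also, both $|\langle D_Nf,g\rangle_N|$ and $|\langle(1+D_N)f,g\rangle_N|$ are at most $|f|_{1/2}|g|_{1/2}$.

We need the standard interpolation error bound and one product estimate.

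**Lemma 3.** *For $f\in H^s$ with $s\in\{3/2,5/2\}$, and for $0\le r\le s$,*
$$
\|f-I_Nf\|_{H^r}\le CN^{r-s}\|f-P_Nf\|_{H^s}.\tag{12}
$$
*For $f,g:\mathbb S_N\to\mathbb R^3$,*
$$
|f\times g|_{1/2}\le C|f|_{1/2}\,|g|_{3/2}.\tag{13}
$$

*Proof.* In (12) we may assume $P_Nf=0$, because $I_N$ fixes $\mathcal P_N$. Then $\|f\|_{H^r}\le CN^{r-s}\|f\|_{H^s}$, and it remains to bound $I_Nf$. For $|k|<N/2$ we have $|k+mN|\ge|m|N/2$, so Cauchy–Schwarz gives
$$
|\widehat{I_Nf}(k)|^2=\Big|\sum_{m\ne0}\hat f(k+mN)\Big|^2\le CN^{-2s}\sum_{m}|k+mN|^{2s}|\hat f(k+mN)|^2 .
$$
Multiply by $(1+|k|)^{2r}\le N^{2r}$ and sum over $k$. This proves (12).

For (13), let $c_k$ be the Fourier coefficients of $\tilde g$, and put $A=\sum_k(1+|k|)^{1/2}|c_k|$. Then $A\le C|g|_{3/2}$ by Cauchy–Schwarz. The triangle inequality and (4) give $|g(w)|\le A$ and $\|\delta g(\cdot,w)\|_N\le A$ for all $w\in\mathbb S_N$. Since $\delta(g\times f)=g(z)\times\delta f+\delta g\times f(w)$, we obtain
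$$\|g\times f\|_N\le A\|f\|_N,\qquad[g\times f]_N\le A\big([f]_N+\|f\|_N\big).$$
Now apply (6). ∎

### Proof of Theorem 2(a)

By interpolation, $S\in C([0,T];H^2)$. Hence $\partial_tS=S\times DS\in C([0,T];H^1)$, and the equation holds pointwise. The restriction $v=S|_{\mathbb S_N}$ has $|v|_{5/2}\le CR$ by (12), and it satisfies
$$
\partial_tv=v\times(D_Nv+q),\qquad\tilde q=(I_N-1)DS+D(S-I_NS)+\frac1ND^2I_NS .
$$
Applying (12) to each of the three terms gives $|q|_{1/2}\le CR/N$.

The difference $\eta=u_N-v$ solves
$$\partial_t\eta=u_N\times D_N\eta+\eta\times D_Nv+q\times v.$$
Pair this equation with $(1+D_N)\eta$. The first term on the right is orthogonal to $D_N\eta$, and $\eta\times u_N=\eta\times v$. Therefore
$$
\frac12\frac d{dt}\langle(1+D_N)\eta,\eta\rangle_N=\langle D_N\eta,\eta\times v\rangle_N+\langle(1+D_N)\eta,\;\eta\times D_Nv+q\times v\rangle_N .
$$
By (13), the right side is at most $CR|\eta|_{1/2}\big(|\eta|_{1/2}+R/N\big)$ in absolute value. Thus
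$$Q=\langle(1+D_N)\eta,\eta\rangle_N+R^2/N^2$$
satisfies $|Q'|\le CRQ$, so that $Q(t)\le e^{CR|t-t_0|}Q(t_0)$. Finally, $\|\tilde v-S\|_{H^{1/2}}\le CR/N^2$ by (12), and (a) follows. ∎

### Proof of Theorem 2(b)

**A uniform bound.** Let $h=2\pi/N$, $\tau f(z)=f(e^{ih}z)$ and $\partial_h=(\tau-1)/h$. These operators commute with $D_N$. For $|k|<N/2$, the symbol of $\partial_h$ has modulus between $2|k|/\pi$ and $|k|$. So, for any solution $u=u_N$ of (1), the quantity
$$y_N=\big(1+[\partial_h^2u]_N^2\big)^{1/2}$$
is comparable to $|u|_{5/2}$.

The discrete product rule gives
$$
\partial_t\partial_h^2u=\tau^2u\times D_N\partial_h^2u+2\,\tau\partial_hu\times D_N\partial_hu+\partial_h^2u\times D_Nu .
$$
Pair this with $D_N\partial_h^2u$. The first term drops out. By (13), the other two have $|\cdot|_{1/2}$ norm at most $C|u|_{5/2}^2$. Hence $|y_Ny_N'|\le Cy_N^3$, and so
$$
\Big|\frac1{y_N(t)}-\frac1{y_N(t_0)}\Big|\le C|t-t_0|.\tag{14}
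$$

**Existence, rate and uniqueness.** Take $u_N(0)=S_0|_{\mathbb S_N}$. By (12), $\tilde u_N(0)\to S_0$ in $H^{5/2}$ and $y_N(0)\le C\|S_0\|_{H^{5/2}}$. If $c$ is small enough, (14) gives $|u_N(t)|_{5/2}\le C\|S_0\|_{H^{5/2}}$ on $[0,T_*]$.

The weak solution $S$ given by Theorem 1 inherits this bound. Part (a), with $t_0=0$, then gives the stated rate for the whole sequence. It also gives uniqueness, since every solution with datum $S_0$ that is bounded in $H^{5/2}$ is the limit of this same sequence.

**Continuity in $H^{5/2}$.** The map $S$ is continuous in $L^2$ and bounded in $H^{5/2}$, so it is weakly continuous in $H^{5/2}$. It therefore suffices to prove continuity of the equivalent Hilbert norm
$$Y(t)=\Big(\|S(t)\|^2+\sum_k|k|^5|\hat S(t,k)|^2\Big)^{1/2},\qquad\text{where }\|S(t)\|=1.$$

Fix $t,t_0\in[0,T_*]$, and now let $u_N$ solve (1) with $u_N(t_0)=S(t_0)|_{\mathbb S_N}$. Then $\tilde u_N(t_0)\to S(t_0)$ in $H^{5/2}$ by (12), and $\tilde u_N(t)\to S(t)$ in $L^2$ by part (a). The Fourier weights in $[\partial_h^2\,\cdot\,]_N^2$ are at most $|k|^5$ and tend to $|k|^5$. Hence $\limsup y_N(t_0)\le Y(t_0)$ and, by Fatou's lemma, $\liminf y_N(t)\ge Y(t)$.

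Now (14) yields $1/Y(t)\ge1/Y(t_0)-C|t-t_0|$. Exchanging $t$ and $t_0$ shows that $1/Y$ is Lipschitz, so $Y$ is continuous. ∎

### Two remarks

1. **The rate is optimal.** Let $a^2+b^2=1$ with $ab\ne0$. The spin wave $\big(a\cos(\theta+\omega t),\,a\sin(\theta+\omega t),\,b\big)$ solves the half-wave maps equation when $\omega=b$. Its restriction to $\mathbb S_N$ solves (1) when $\omega=b(1-1/N)$. At any fixed $t>0$, the error is of exact order $1/N$.

2. **Rational data.** By [GL, Lemma 2.1], every datum $S_0:\mathbb S\to\mathbb S^2$ that is a rational function of $z$ has a global smooth solution. For such data, Theorem 2(a) shows that the sampled spin chains converge at rate $O(1/N)$ on every bounded time interval.
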